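\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Upper bounds on 511 keV radiation in the quark nugget model of dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the Galactic 511 keV line can come from anti-quark nugget dark matter. Flambaum and Samsonov argued that the electric field of a nugget suppresses electron annihilation by a factor $10^{-5}$, but that positrons released after proton annihilation can explain the line if the baryon number is $B\lesssim10^{25}$. We prove that hydrogen is still bound by at least 9.4 eV at the altitude where it was assumed to be ionized, so this suppression is not established. We then derive bounds which need no suppression and cover the electron and proton mechanisms together. Charge conservation limits the number of annihilations per collision, and the Galactic rotation curve limits the collision rate for every spherical, isotropic halo with non-increasing density. For $B>3\times10^{24}$, as required by IceCube, positrons annihilating near their source give at most 5\% of the line brightness observed $8^\circ$ from the Galactic center. For the halo used by those authors the fraction is below 0.4\%, and the positron output of the entire Galaxy is below about 4\% of the bulge annihilation rate. Explaining the line would require $B\lesssim4\times10^{20}$. Thus, in the standard description of the nuggets, the proton mechanism is excluded together with the electron one.
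\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) may consist of macroscopic lumps of quark matter, which escape detection because they are rare \cite{Witten}. In the model of Zhitnitsky \cite{Zh2003}, a large part of these quark nuggets (QNs) is made of antimatter; see Ref.~\cite{Review} for a recent review. An anti-QN with baryon number $-B$ has mass $Bm_p$ and consists of a core of radius
\begin{equation}
R_0=B^{1/3}\times1\,{\rm fm}
\label{R0}
\end{equation}
and a surrounding cloud of positrons. The absence of nugget events in IceCube requires \cite{IceCube}
\begin{equation}
B>B_0\equiv3\times10^{24}\,.
\label{B0}
\end{equation}

One of the main motivations for the model is the 511 keV line from the Galactic bulge. In Refs.~\cite{OZ,Zh2007,FLZ,LZ} the line was attributed to interstellar electrons which form positronium (Ps) in the positron cloud. The authors of Ref.~\cite{CSS} objected that electrons hardly penetrate the cloud. Flambaum and Samsonov \cite{FS} extended this objection to neutral atoms and obtained an annihilation probability $P\approx10^{-5}$ per collision. They also proposed another mechanism: after a proton annihilates, the nugget releases a positron, and more positrons come from pion decays. They found that this explains the line for $B\lesssim10^{25}$. Later papers \cite{FS2,FS3,FSV} constrained the model with other data. The last of them still finds the 511 keV flux compatible with $B\lesssim10^{24}$. To our knowledge, no bound covering both mechanisms has been given.

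In this paper we derive such a bound. It holds for every $P\leq1$, so it does not depend on the disputed physics of the cloud. It also requires no model of the DM density profile. The largest $B$ which could explain the line drops from $10^{25}$ to $4\times10^{20}$, about four orders of magnitude below the limit (\ref{B0}).

We keep three assumptions of Ref.~\cite{FS} about the nuggets:
\begin{enumerate}
\item[(a)] Their radius is given by Eq.~(\ref{R0}).
\item[(b)] They emit no newly created negative particles except mesons from nucleon annihilation.
\item[(c)] Their net charge is due to thermal evaporation of positrons.
\end{enumerate}

In Sect.~\ref{Atoms} we explain why the suppression factor of Ref.~\cite{FS} cannot be relied on. Section~\ref{Yield} limits the number of annihilations per collision, and Sect.~\ref{Rate} limits the collision rate. In Sect.~\ref{Comparison} we confront these limits with the SPI/INTEGRAL data. Section~\ref{Summary} discusses the results and their scope. The Appendix contains a variational bound on the energy of an atom near a nugget.

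We use atomic units in Sect.~\ref{Atoms} and in the Appendix, and $\hbar=c=1$ elsewhere.

\section{Atoms in the field of the positron cloud}
\label{Atoms}

In this section we use the same description of the cloud as Ref.~\cite{FS}, namely the Thomas-Fermi model of a neutral nugget at zero temperature.

\subsection{Bound on the potential}

Let $\mu(r)\geq0$ be the local Fermi energy of the positrons. It is also the potential energy of an electron, and it vanishes at infinity. The relativistic positron density is not smaller than $(2\mu)^{3/2}/3\pi^2$. Hence, outside the core the Poisson equation gives
\begin{equation}
\Delta\mu\geq k\mu^{3/2}\,,\qquad k=\frac{8\sqrt2}{3\pi}\,.
\end{equation}

We apply the standard comparison argument of Thomas-Fermi theory \cite{Lieb}. Let $z=r-R_0$ be the altitude and put $w=A/z^4$ with $A=(20/k)^2$. Then $w''=kw^{3/2}$ and $w'<0$, so that $\Delta w\leq kw^{3/2}$. The difference $\mu-w$ is negative near the core and vanishes at infinity. If it were positive somewhere, it would have a positive maximum, at which
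\begin{equation}
0\geq\Delta(\mu-w)\geq k(\mu^{3/2}-w^{3/2})>0\,.
\end{equation}
This is impossible. Therefore,
\begin{equation}
\mu\leq\frac{A}{z^4}\,,\qquad A=\frac{225\pi^2}{8}\approx277.6\,,
\label{mubound}
\end{equation}
for any radius and any chemical potential of the core.

\subsection{Absence of field ionization}

In Ref.~\cite{FS} hydrogen is taken to be ionized at $z=6.8a_B$, where the local field equals the critical value for a \emph{homogeneous} field. However, by Eq.~(\ref{mubound}) the whole potential drop from this point to infinity is less than 3.6 eV. This cannot release an electron bound by 13.6 eV. A similar energy condition defines the critical distance in field-ion microscopy \cite{Gomer}.

More precisely, consider an electron in the potential $\mu$ and in the field of a nucleus of charge $Z$ held at altitude $z\geq2/Z$. Its continuous spectrum starts at zero energy. In the Appendix we prove that its ground state energy obeys
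\begin{equation}
{\cal E}(z)\leq-\frac{Z^2}{2}+\frac{A+2z^2+2Z^{-2}}{z^4+6z^2Z^{-2}+4Z^{-4}}\,.
\label{Ebound}
\end{equation}
Wherever the right-hand side is negative, the state is stationary and cannot decay even by tunneling. At the ionization altitudes of Ref.~\cite{FS} we find
\begin{align}
{\cal E}_{\rm H}(6.8a_B)&<-9.4\ {\rm eV}\,,\\
{\cal E}_{{\rm He}^+}(3.7a_B)&<-14\ {\rm eV}\,.
\end{align}
For hydrogen the bound is negative when $z^4+2z^2>2A$, which includes all $z\geq4.8a_B$.

\subsection{Positronium channel}

The atomic electron can leave the nugget in two ways. It can escape alone once ${\cal E}(z)$ reaches zero. It can also take a positron from the Fermi level, whose total energy is zero in this model, and escape as Ps. This requires only ${\cal E}(z)\geq-6.8$ eV. The final Ps atom is far from the nugget, so neither the field nor the Pauli principle shifts this threshold.

Since ${\cal E}(z)$ varies continuously from $-13.6$ eV, the Ps channel opens \emph{before} field ionization. The estimate $P\approx10^{-5}$ assumed that the atom is ionized before Ps can form.

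We do not calculate $P$, which is a strong-coupling problem. It may well be of order one, because in the charge-conjugate situation slow positrons readily form Ps at metal surfaces \cite{SL}. Thus, a reliable bound on the radiation must allow for $P=1$.

\section{Number of annihilations per collision}
\label{Yield}

In this section we show that the total number of electron-positron annihilations does not depend on $P$. Charge equilibrium of the nuggets was discussed in Ref.~\cite{FLZ}, and Ref.~\cite{FS} used it to argue that at least one positron is lost per annihilated proton. Here it provides an upper bound.

\subsection{Charge balance}

Follow one nugget along a part of its orbit. Let ${\cal Z}$ be the total charge number of the nuclei that strike it. Let $\kappa{\cal Z}$, with $\kappa\leq1$, be the part which is not carried back out by nuclei or their fragments. Up to charge exchange, which is subdominant \cite{FS}, $\kappa$ is the nucleon annihilation probability.

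Let $N_a$ be the number of incident electrons that annihilate in the cloud or in emitted Ps, and $N_e$ the number of free positrons that leave the cloud. Finally, let $N_+$ and $N_-$ be the numbers of positrons and electrons from decays of escaping mesons. The charge of the nugget changes by
\begin{equation}
\Delta Q/e=\kappa{\cal Z}-N_a-N_e-N_++N_-\,.
\end{equation}
The number of annihilations, on the nugget and in the interstellar medium together, is therefore at most
\begin{equation}
N_a+N_e+N_+=\kappa{\cal Z}+N_--\Delta Q/e\,.
\label{sumrule}
\end{equation}

The last term is negligible. We show below that the potential of the nugget is $|\varphi|\lesssim70$ V, so $|Q|/e\lesssim10^4$ at $B=B_0$. Such a nugget has $2\times10^8$ collisions in crossing only 10 pc of gas with density $10^{-2}\,{\rm cm}^{-3}$.

The probability $P$ only divides the events between $N_a$ and $N_e$. Likewise, neither heating of the cloud nor a large flux of free electrons increases their sum for a given absorbed nuclear charge.

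\subsection{Contribution of pions}

With one helium nucleus per ten hydrogen nuclei, the gas has 1.2 units of charge and 1.4 nucleons per hydrogen nucleus. A nucleon annihilation gives five pions on average, with total charge $0$ or $\pm1$. Hence it gives on average at most three pions of either sign. If a fraction $\xi$ of the pions escapes, the number of annihilations per incident hydrogen nucleus is
\begin{equation}
Y\leq1.2\,\kappa+4.2\,\kappa\xi\,.
\label{Y}
\end{equation}
The second term also bounds the number of positrons from $\pi^+$ decays.

Pions escaping from nuggets that cross the Earth would produce antineutrinos. From the Super-Kamiokande limit on their flux, Ref.~\cite{FSV} obtained
\begin{equation}
\kappa\xi B^{-1/3}<7.7\times10^{-14}\,.
\label{nu}
\end{equation}
All our rates are proportional to $YB^{-1/3}$. By Eq.~(\ref{nu}), pions add less than $3.3\times10^{-13}$ to this product, whereas $1.2B_0^{-1/3}=8.3\times10^{-9}$. We therefore set
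\begin{equation}
Y=1.2\,\kappa\,.
\label{Yfinal}
\end{equation}
If the limit (\ref{nu}) is not imposed, $Y$ grows by at most a factor of 4.5.

\section{Collision rate}
\label{Rate}

A nucleus in the interstellar gas is struck by anti-QNs at the rate
\begin{equation}
\Gamma=\chi J\,,\qquad J=\rho\,\langle|{\bf v}-{\bf u}|\rangle\,.
\label{Gamma}
\end{equation}
Here $\chi$ is the anti-QN cross section per unit DM mass, $\rho$ is the DM density, and ${\bf v}$ and ${\bf u}$ are the velocities of the nugget and the nucleus. In this section we bound $\chi$ and $J$.

\subsection{Cross section}

Let anti-QNs form any fraction of the DM and have any distribution of sizes, the same throughout the Galaxy. By concavity, $\langle B^{2/3}\rangle\leq\langle B\rangle^{2/3}$. Writing $B$ for the mean baryon number, we obtain for the geometric cross section
\begin{equation}
\chi\leq\frac{\pi\,{\rm fm}^2}{m_pB^{1/3}}
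=1.3\times10^{-10}\left(\frac{B_0}{B}\right)^{1/3}\frac{{\rm cm}^2}{\rm g}\,.
\label{chi}
\end{equation}
The cloud, about $10a_B$ thick, changes this by less than 1\% for $B>B_0$.

Ions are also attracted by the net charge of the nugget. Conservation of energy and angular momentum limits the enhancement for a proton of energy $E$ to $1+e|\varphi|/E$ \cite{ML,FS3}. Larger effective radii sometimes used for plasmas describe deflection rather than capture \cite{FS3}.

The same orbital limit and detailed balance bound the flux of positrons evaporating at temperature $T$:
\begin{equation}
j\leq\frac{m_eT^2}{2\pi^2}(1+y)e^{-y}\,,\qquad y=\frac{e|\varphi|}{T}\,.
\end{equation}
In diffuse gas $T\lesssim1$ eV \cite{FLZ,FS3}, so the prefactor is at most $10^{29}\,{\rm cm^{-2}s^{-1}}$. At $y=70$ the flux is a few ${\rm cm^{-2}s^{-1}}$, while even a plasma of density $10^{-4}\,{\rm cm}^{-3}$ supplies about $10^3$ ions per ${\rm cm^2}$ per second. Thus, $e|\varphi|\lesssim70$ eV.

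At the typical velocity $10^{-3}c$ we have $E=470$ eV. The enhancement is then at most about 15\%, and it concerns only the ionized gas. It is covered by the rounding of the column density below.

\subsection{Dark matter flux}

Consider a stationary, spherical halo with isotropic velocities and an arbitrary non-increasing density $\rho(r)$. We treat the gravitational potential as spherical and assume that the total mass inside radius $r$ obeys
\begin{equation}
GM_{\rm tot}(r)\leq v_0^2\,r\,,\qquad v_0=250\ {\rm km/s}\,,
\label{v0}
\end{equation}
as it does outside the central parsec in mass models fitted to the rotation curve \cite{McMillan}. We also take $\langle u^2\rangle\leq v_0^2$ for the gas.

The DM mass $M(r)$ satisfies $\frac{4\pi}{3}r^3\rho(r)\leq M(r)\leq v_0^2r/G$. Hence,
\begin{equation}
\rho(r)\leq\rho_*(r)\equiv\frac{3v_0^2}{4\pi Gr^2}\,.
\label{rhostar}
\end{equation}

The pressure $\Pi=\rho\langle v^2\rangle/3$ obeys the Jeans equation $\Pi'=-\rho\,GM_{\rm tot}/r^2$ \cite{BT} and vanishes at infinity. Integrating by parts, we find
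\begin{align}
\frac{\Pi(r)}{v_0^2}&\leq\int_r^\infty\frac{\rho(s)\,ds}{s}=\int_r^\infty\frac{dM(s)}{4\pi s^3}\nonumber\\
&=-\frac{M(r)}{4\pi r^3}+\frac{3}{4\pi}\int_r^\infty\frac{M(s)\,ds}{s^4}\nonumber\\
&\leq-\frac{\rho(r)}{3}+\frac{\rho_*(r)}{2}\,.
\label{pressure}
\end{align}
The last step uses the lower bound on $M$ in the first term and the upper bound in the second.

Since $\langle{\bf v}\rangle=0$, the Cauchy-Schwarz inequality gives $J^2\leq3\rho\Pi+\rho^2v_0^2$. On substituting Eq.~(\ref{pressure}), the terms with $\rho^2$ cancel, and
\begin{equation}
J(r)\leq v_0\sqrt{\tfrac32\,\rho\rho_*}\leq\sqrt{\frac32}\,\frac{3v_0^3}{4\pi Gr^2}\,.
\label{J}
\end{equation}
Combining this with Eq.~(\ref{chi}), we obtain
\begin{equation}
\Gamma(r)\leq9.4\times10^{-25}\left(\frac{\rm kpc}{r}\right)^2\left(\frac{B_0}{B}\right)^{1/3}{\rm s}^{-1}\,.
\label{Gammabound}
\end{equation}
This holds even if the whole mass of the Galaxy is assigned to anti-QNs.

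\section{Comparison with satellite observations}
\label{Comparison}

The SPI/INTEGRAL flux in the 511 keV line from the bulge is $(0.96\pm0.07)\times10^{-3}\,{\rm cm^{-2}s^{-1}}$, and essentially all annihilations proceed through Ps \cite{Siegert}. This means one line photon per two annihilations. For the distance $d=8.5$ kpc, the annihilation rate is
\begin{equation}
\dot N_{\rm obs}=1.7\times10^{43}\ {\rm s}^{-1}\,.
\label{Nobs}
\end{equation}
In this section we compare numbers of annihilations, so no assumption on the spectrum of the nuggets is needed.

\subsection{Target density}

The estimate of Ref.~\cite{FS} used the total baryon density of the bulge, which amounts to $1.3\times10^{10}M_\odot$ within 2 kpc. Almost all of this mass is in stars. Positrons and line photons do not escape from depths greater than about $10^2\,{\rm g/cm^2}$, and such a layer holds only $3\times10^{-9}$ of the mass of a solar-type star. The relevant target is the interstellar gas, which contains $1.3\times10^8M_\odot$ of hydrogen within 3 kpc \cite{FGJ}.

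We therefore work with the rate per interstellar nucleus, as is done in $\gamma$-ray limits on diffuse antimatter \cite{Ballmoos}.

\subsection{Local annihilation}
\label{Local}

Suppose first that the positrons annihilate close to their source. This is automatic for annihilation in the cloud or in emitted Ps. It is also appropriate for evaporated positrons, which have eV energies. In warm gas they live for some $10^5$ years \cite{GJG}, during which the gas moves by no more than about 100 pc.

A line of sight at angle $\psi$ from the Galactic center stays at $r\geq d\sin\psi$. If its hydrogen column density is $N_{\rm H}$, the intensity of annihilations obeys
\begin{equation}
I_{\rm QN}=\frac{Y}{4\pi}\int\Gamma n_{\rm H}\,dl\leq\frac{YN_{\rm H}}{4\pi}\max_{r\geq d\sin\psi}\Gamma(r)\,.
\label{I}
\end{equation}
The distribution of the gas along the line is not needed.

We choose the direction of the globular cluster NGC~6624, $(l,b)=(2.79^\circ,-7.91^\circ)$, where all gas phases have been measured. Here $\psi=8.4^\circ$, so that $r>r_1=1.2$ kpc.

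The cluster is 7.6 kpc away and 1 kpc below the plane. X-ray absorption gives a column of $2.0\times10^{21}\,{\rm cm}^{-2}$, and pulsar dispersion gives an ionized column of $2.7\times10^{20}\,{\rm cm}^{-2}$ \cite{YW}. The 21 cm column through the whole Galaxy is $1.5\times10^{21}\,{\rm cm}^{-2}$ \cite{Futamoto}, so little neutral gas lies behind the cluster. Doubling the ionized column to allow for the far side gives $2.5\times10^{21}\,{\rm cm}^{-2}$ in total, which we round up to
\begin{equation}
N_{\rm H}=3\times10^{21}\ {\rm cm}^{-2}\,.
\end{equation}
This direction is typical: the mean atomic gas layer \cite{DL} gives $2.3\times10^{21}\,{\rm cm}^{-2}$ at this latitude.

At $r_1$ we have $\rho_*=1.63\times10^{-22}\,{\rm g/cm^3}$ and $J\leq5.0\times10^{-15}\,{\rm g\,cm^{-2}s^{-1}}$. Equation (\ref{I}) then gives
\begin{equation}
I_{\rm QN}\leq1.9\times10^{-4}\,\kappa\left(\frac{B_0}{B}\right)^{1/3}{\rm cm^{-2}s^{-1}sr^{-1}}\,.
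\label{IQN}
\end{equation}

The observed brightness follows from the sky models fitted to the SPI data. More than half of the bulge flux belongs to a Gaussian with full width $20.55^\circ$ at half maximum \cite{Skinner,Siegert}, or standard deviation $\theta=8.7^\circ$. Even with half of the flux, $F=4.8\times10^{-4}\,{\rm cm^{-2}s^{-1}}$, its line brightness in our direction is
\begin{equation}
\frac{F}{2\pi\theta^2}\,e^{-\psi^2/2\theta^2}=2.1\times10^{-3}\ {\rm cm^{-2}s^{-1}sr^{-1}}\,.
\end{equation}
Older fits, with a full width near $12^\circ$ and $F\approx(5\mbox{--}6)\times10^{-4}\,{\rm cm^{-2}s^{-1}}$ \cite{Bouchet,Martin}, give a somewhat larger value. We adopt $2\times10^{-3}$ for the line, that is, $I_{\rm obs}=4\times10^{-3}\,{\rm cm^{-2}s^{-1}sr^{-1}}$ for the annihilations.

Thus, the fraction of the signal due to the nuggets is
\begin{equation}
\eta\leq\eta_0\,\kappa\left(\frac{3\times10^{24}}{B}\right)^{1/3},\qquad\eta_0=0.047\,.
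\label{main}
\end{equation}
This is our main result. It is conservative, since it places all the gas at the point of the highest allowed DM density. In reality most of the column is in the foreground disk.

The coefficient $\eta_0$ is proportional to the bound on $J$, so it is easy to vary the assumptions about the halo.

(i) {\it Measured bulge mass.} The box $\pm2.2\times\pm1.4\times\pm1.2$ kpc contains $1.84\times10^{10}M_\odot$ \cite{Portail}, of which Ref.~\cite{FS} takes at most 30\% to be dark. The ball of radius $r_1$ lies inside this box. Therefore, $\rho\leq0.32\rho_*(r_1)$ for $r\geq r_1$, and the first inequality in (\ref{J}) gives $\eta_0=0.027$.

(ii) {\it Arbitrary velocities.} With the same bound on $\rho$, isotropy may be dropped. For a local escape speed below 600 km/s, Eq.~(\ref{v0}) gives
\begin{equation}
v_{\rm esc}^2(r_1)\leq(600\ {\rm km/s})^2+2v_0^2\ln(d/r_1)\,,
\end{equation}
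or $v_{\rm esc}\leq780$ km/s. The mean relative speed of bound nuggets is at most 1030 km/s, and $\eta_0=0.05$.

(iii) {\it Halo of Ref.~\cite{FS}.} That paper uses the relative speed $10^{-3}c$ and
\begin{equation}
\rho=\frac{9.1\ {\rm GeV/cm^3}}{(r/{\rm kpc})^{1.1}(1+r/20\,{\rm kpc})^{1.9}}\,.
\label{halo}
\end{equation}
Then $\rho(r_1)=6.7\,{\rm GeV/cm^3}$ and $\eta_0=0.0034$.

\subsection{Arbitrary positron transport}
\label{Transport}

Let us now drop the assumption of local annihilation and allow every positron produced in the Galaxy to reach the bulge. We divide the gas into spherical shells and move the hydrogen mass $M_i$ of each shell to its inner radius $s_i$. This can only increase the rate, so
\begin{equation}
\dot N\leq Y\chi\sum_i\frac{M_i}{m_p}J(s_i)\,.
\label{budget}
\end{equation}

The masses are listed in Table~\ref{gas}. They are observational estimates, uncertain by a factor of about two. The first one is less certain, and we take a high value. The few hundred solar masses of gas within the central parsec are omitted.

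\begin{table}[tb]
\centering
\begin{tabular}{c|c|c|c}
Shell & $M_i/M_\odot$ & $\rho(s_i)$, GeV/cm$^3$ & Product\\\hline
1--10 pc & $1\times10^6$ & $1.8\times10^4$ & $1.8\times10^{10}$\\
10--50 pc & $4\times10^6$ & $1.4\times10^3$ & $0.6\times10^{10}$\\
50--500 pc & $6\times10^7$ & 245 & $1.5\times10^{10}$\\
0.5--3 kpc & $1.3\times10^8$ & 19 & $0.2\times10^{10}$\\
$>3$ kpc & $1\times10^{10}$ & 2.1 & $2.1\times10^{10}$\\\hline
\end{tabular}
\caption{Hydrogen masses and the DM density (\ref{halo}) at the inner radius of each shell. The first mass follows Ref.~\cite{Ferriere}. The next three are the \emph{total} masses within 120 pc, 500 pc and 3 kpc quoted in Ref.~\cite{FGJ}. The second also exceeds the mass of the whole Sgr A complex \cite{King}. The last is the gas mass of the Galaxy.}
\label{gas}
\end{table}

For the halo (\ref{halo}) the products add up to $6.2\times10^{10}$, which gives
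\begin{equation}
\dot N\leq6.2\times10^{41}\,\kappa\,(B_0/B)^{1/3}\ {\rm s}^{-1}\,.
\end{equation}
Dividing by the rate (\ref{Nobs}), we obtain a bound of the form (\ref{main}) with $\eta_0=0.04$. Here $\eta$ is the fraction of all annihilations in the bulge.

\subsection{Positrons from pions}

Positrons from $\pi^+$ decays are relativistic and may travel far. For them we can allow arbitrary transport and an arbitrary density profile at the same time.

Table~\ref{gas} gives $\sum_iM_i/s_i^2=1.07\times10^{12}M_\odot/{\rm kpc}^2$. By Eq.~(\ref{Gammabound}), the rate of collisions with hydrogen in the Galaxy is then below $1.8\times10^{53}B^{-1/3}\,{\rm s}^{-1}$. Multiplying by $4.2\kappa\xi$ and using the limit (\ref{nu}), we find
\begin{equation}
\dot N_{\pi}<6\times10^{40}\ {\rm s}^{-1}<0.004\,\dot N_{\rm obs}\,.
\end{equation}
The baryon number has dropped out of this bound.

\section{Summary and discussion}
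\label{Summary}

We have bounded the 511 keV radiation from anti-QNs without knowing what happens to an electron in the positron cloud. Such a bound is needed because the field of the nugget does not ionize hydrogen at the altitude assumed in Ref.~\cite{FS}, and the positronium channel opens first.

The results are collected in Table~\ref{results}. In every case, explaining the signal requires $B\lesssim4\times10^{20}$, in conflict with the IceCube limit. This applies both to the electron mechanism of Refs.~\cite{OZ,Zh2007,FLZ} and to the proton mechanism of Ref.~\cite{FS}. Without the neutrino limit (\ref{nu}), the fractions grow by at most a factor of 4.5 and all remain below one quarter.

\begin{table}[tb]
\centering
\begin{tabular}{l|c|c|c}
Halo & Transport & $\eta_0$ & $B_0\eta_0^3$\\\hline
Any profile & local & 0.047 & $3\times10^{20}$\\
Any profile, case (i) & local & 0.027 & $6\times10^{19}$\\
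Any profile, case (ii) & local & 0.05 & $4\times10^{20}$\\
Eq.~(\ref{halo}) & local & 0.0034 & $1\times10^{17}$\\
Eq.~(\ref{halo}) & any & 0.04 & $2\times10^{20}$\\\hline
\end{tabular}
\caption{Largest fraction $\eta_0$ of the signal at $B=B_0$, and the largest $B$ for which the whole signal could be explained. The first four rows refer to the brightness at $\psi=8.4^\circ$, and the last to the total bulge rate. Reference~\cite{FS} found $B\lesssim10^{25}$.}
\label{results}
\end{table}

The IceCube limit may also be replaced by a cosmological one. Survival of the nuggets in the early universe requires $\kappa B^{-1/3}<0.8\times10^{-9}$ \cite{FS3,FSV}, and this is the combination that enters Eq.~(\ref{main}). If $\kappa$ has the same value today, then $\eta<0.12\,\eta_0\leq0.6\%$ for every $B$. This closes the possibility $B\lesssim10^{24}$, $\kappa<0.08$ left open in Ref.~\cite{FSV}.

The bounds also show what would be needed to evade them. One could give up assumption (b), but a nugget would have to emit more than about twenty electron-positron pairs per absorbed proton. One could give up assumption (c), but focusing of the ionized gas would require a potential of roughly 50 kV. Both figures assume the densest halo allowed by the rotation curve. We have also not excluded a halo tens of times denser than (\ref{halo}) in the inner few hundred parsecs, combined with transport of the evaporated positrons from the central clouds over kiloparsec distances.

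Finally, our results do not rule out anti-QNs as dark matter, nor a contribution to the compact 511 keV source at the Galactic center. They show that, under the stated assumptions, the extended emission of the bulge must have another origin.

\appendix
\section{Energy of an atom near a nugget}

Here we prove Eq.~(\ref{Ebound}). The electron Hamiltonian is $H=h+\mu$, where $h=-\frac12\Delta-Z/s$ and $s$ is the distance to the nucleus. The function $\mu$ is bounded and vanishes at infinity, so the continuous spectrum of $H$ starts at zero.

Let $x$ be the height above the plane tangent to the core just below the nucleus. We take the trial function $\Psi=g\phi$, where $\phi\propto e^{-Zs}$ is the normalized ground state of $h$, and
\begin{equation}
g=x^2\ \ \mbox{for }x>0\,,\qquad g=0\ \ \mbox{for }x\leq0\,.
\end{equation}
Angular brackets will denote averages with the weight $\phi^2$. Using $h\phi=-\frac12Z^2\phi$ and integrating by parts, we have
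\begin{equation}
\int\Psi H\Psi\,d^3r=-\frac{Z^2}{2}\langle g^2\rangle+\frac12\langle|\nabla g|^2\rangle+\langle\mu g^2\rangle\,.
\end{equation}

A point with $x>0$ has altitude at least $x$, so Eq.~(\ref{mubound}) gives $\mu g^2\leq A$. Also, $\frac12|\nabla g|^2\leq2x^2$. The variational principle then yields
\begin{equation}
{\cal E}\leq-\frac{Z^2}{2}+\frac{A+2\langle x^2\rangle}{\langle g^2\rangle}\,.
\label{var}
\end{equation}

In the state $\phi$, the variable $t=Z(x-z)$ has the distribution $\frac12(1+2|t|)e^{-2|t|}$, with $\langle t^2\rangle=1$ and $\langle t^4\rangle=9/2$. Therefore,
\begin{align}
\langle x^2\rangle&=z^2+Z^{-2}\,,\\
\langle g^2\rangle&=z^4+\frac{6z^2}{Z^2}+\frac{9}{2Z^4}-\frac{3(Zz+3)}{4Z^4}\,e^{-2Zz}\,.
\end{align}
The last term removes the region $x<0$ from $\langle x^4\rangle$. For $Zz\geq2$ its magnitude is below $1/(2Z^4)$, so that $\langle g^2\rangle\geq z^4+6z^2Z^{-2}+4Z^{-4}$. Substituting this into Eq.~(\ref{var}) gives Eq.~(\ref{Ebound}).

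\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, Phys. Rev. D {\bf 30}, 272 (1984).

\bibitem{Zh2003} A.~R.~Zhitnitsky, JCAP {\bf 10}, 010 (2003).

\bibitem{Review} L.~Van Waerbeke, arXiv:2603.15585.

\bibitem{IceCube} K.~Lawson, X.~Liang, A.~Mead, M.~S.~R.~Siddiqui, L.~Van Waerbeke, and A.~Zhitnitsky, Phys. Rev. D {\bf 100}, 043531 (2019).

\bibitem{OZ} D.~H.~Oaknin and A.~R.~Zhitnitsky, Phys. Rev. Lett. {\bf 94}, 101301 (2005).

\bibitem{Zh2007} A.~Zhitnitsky, Phys. Rev. D {\bf 76}, 103518 (2007).

\bibitem{FLZ} M.~M.~Forbes, K.~Lawson, and A.~R.~Zhitnitsky, Phys. Rev. D {\bf 82}, 083510 (2010).

\bibitem{LZ} K.~Lawson and A.~Zhitnitsky, arXiv:1611.05900.

\bibitem{CSS} D.~T.~Cumberbatch, J.~Silk, and G.~D.~Starkman, Phys. Rev. D {\bf 77}, 063522 (2008).

\bibitem{FS} V.~V.~Flambaum and I.~B.~Samsonov, Phys. Rev. D {\bf 104}, 063042 (2021), arXiv:2108.00652.

\bibitem{FS2} V.~V.~Flambaum and I.~B.~Samsonov, arXiv:2112.07201.

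\bibitem{FS3} V.~V.~Flambaum and I.~B.~Samsonov, arXiv:2203.14459.

\bibitem{FSV} V.~V.~Flambaum, I.~B.~Samsonov, and G.~K.~Vong, arXiv:2405.17775. The limits used here are Eqs.~(28b) and (28d) of that paper.

\bibitem{Lieb} E.~H.~Lieb, Rev. Mod. Phys. {\bf 53}, 603 (1981).

\bibitem{Gomer} R.~Gomer, {\it Field Emission and Field Ionization} (Harvard University Press, 1961).

\bibitem{SL} P.~J.~Schultz and K.~G.~Lynn, Rev. Mod. Phys. {\bf 60}, 701 (1988).

\bibitem{ML} H.~M.~Mott-Smith and I.~Langmuir, Phys. Rev. {\bf 28}, 727 (1926).

\bibitem{McMillan} P.~J.~McMillan, Mon. Not. R. Astron. Soc. {\bf 465}, 76 (2017).

\bibitem{BT} J.~Binney and S.~Tremaine, {\it Galactic Dynamics}, 2nd ed. (Princeton University Press, 2008).

\bibitem{Siegert} T.~Siegert {\it et al.}, Astron. Astrophys. {\bf 586}, A84 (2016).

\bibitem{FGJ} K.~Ferri\`ere, W.~Gillard, and P.~Jean, Astron. Astrophys. {\bf 467}, 611 (2007).

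\bibitem{Ballmoos} P.~von Ballmoos, arXiv:1401.7258.

\bibitem{GJG} N.~Guessoum, P.~Jean, and W.~Gillard, Astron. Astrophys. {\bf 436}, 171 (2005).

\bibitem{YW} Y.~Yao and Q.~D.~Wang, arXiv:astro-ph/0512486.

\bibitem{Futamoto} K.~Futamoto {\it et al.}, arXiv:astro-ph/0310867.

\bibitem{DL} J.~M.~Dickey and F.~J.~Lockman, Annu. Rev. Astron. Astrophys. {\bf 28}, 215 (1990).

\bibitem{Skinner} G.~Skinner, R.~Diehl, X.~Zhang, L.~Bouchet, and P.~Jean, PoS (Integral2014) 054.

\bibitem{Bouchet} L.~Bouchet, J.~P.~Roques, and E.~Jourdain, arXiv:1007.4753.

\bibitem{Martin} P.~Martin {\it et al.}, Astron. Astrophys. {\bf 543}, A3 (2012).

\bibitem{Portail} M.~Portail, C.~Wegg, O.~Gerhard, and I.~Martinez-Valpuesta, Mon. Not. R. Astron. Soc. {\bf 448}, 713 (2015).

\bibitem{Ferriere} K.~Ferri\`ere, Astron. Astrophys. {\bf 540}, A50 (2012).

\bibitem{King} S.~M.~King {\it et al.}, arXiv:2602.08824.

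\end{thebibliography}

\end{document}
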